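# A moving truncation level and gradient blowup for a nonlocal transport equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dong's theorem on finite-time gradient blowup for $u_t+\nabla\Lambda^{\alpha-2}u\cdot\nabla u=0$ in $\mathbb R^d$, for all $d\ge1$ and $0<\alpha<2$. The mass of $u$ above a level that rises linearly in time satisfies one differential inequality, which forces it to vanish in finite time. The proof uses no symmetry, weighted inequality, integral transform, Sobolev inequality or iteration.

## 1. Introduction

Let $d\ge1$, $0<\alpha<2$ and $\Lambda=(-\Delta)^{1/2}$. We consider

$$
u_t+v\cdot\nabla u=0,\qquad v=\nabla\Lambda^{\alpha-2}u,\qquad u(0)=u_0. \tag{1}
$$

The gradient of the Riesz kernel is a negative multiple of $z|z|^{-d-\alpha}$. Hence the velocity is

$$
v(x)=b\int_{\mathbb R^d}\bigl(u(x+z)-u(x-z)\bigr)\frac{z}{|z|^{d+\alpha}}\,dz,\qquad b=b(d,\alpha)>0. \tag{2}
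$$

Dong [D, Theorem 1.1] proved that the solution develops gradient blowup in finite time if $u_0$ is smooth, radial, compactly supported and nonnegative, and attains its positive maximum at the origin.

### Known proofs

*Weighted inequalities.* This method is due to Córdoba, Córdoba and Fontelos [CCF] for $d=\alpha=1$, and was extended in [BC, LR1]. Dong obtained the full range using the Mellin transform and the positivity of all Taylor coefficients of the radial kernel. Li and Rodrigo [LR2] gave a short real-variable proof of his inequality for radially decreasing functions, but Dong's data need not be decreasing. Zhang [Z] gave a real-variable proof for the weight $|x|^{-d}$ without monotonicity. It still uses the lemma on Taylor coefficients.

*De Giorgi iteration.* Silvestre and Vicol [SV] gave four proofs for $d=1$. One of them observes that the masses $\int(u-k)_+$ are dissipated and applies De Giorgi's iteration; they report that Chan and Vasseur found it independently. Jiu and Zhang [JZ] extended it to $d\ge2$. They showed that no Schwartz datum with positive supremum has a global smooth solution.

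The De Giorgi proof is the simplest one I know that covers all of Dong's data. Besides the dissipation identity and the transport of the maximum, it needs:

- a fractional Nash-type interpolation inequality;
- dyadic levels and an inductively chosen sequence of times;
- a nonlinear recurrence between levels, with a convergence lemma;
- a final rescaling.

### The result

A *Lipschitz solution* on $[0,T]$ is a function $u\in C([0,T];L^1(\mathbb R^d))$, with bounded spatial gradient, that satisfies (1) in the sense of distributions.

The smooth solution given by the local theory [Ch] is $u_0$ composed with a bi-Lipschitz flow. So if $u_0\in L^1$, it is a Lipschitz solution on every interval $[0,T]$ within its lifespan.

Let $\omega$ be the volume of the unit ball, and put

$$
\beta=\frac\alpha d,\qquad \theta=\frac{\beta}{2+\beta},\qquad \kappa=\alpha b\,(\omega/2)^{1+\beta}.
$$

**Theorem 1.** *Let $u$ be a Lipschitz solution on $[0,T]$ with $M=\max u_0>0$. Set*

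$$
A=\int (u_0)_+\,dx,\qquad T_*=\frac{A^{\beta}}{\kappa\,\theta^{2+\beta}\,(M/2)^{1+\beta}}.
$$

*Then $T<T_*$, and*

$$
\|\nabla u(t)\|_\infty^{\,d}\ \ge\ \frac{\omega\,(M/2)^{d+1}}{(d+1)A}\,\Bigl(1-\frac t{T_*}\Bigr)^{-1/\theta}\qquad(0\le t\le T). \tag{3}
$$

This contains Dong's theorem. His proof establishes gradient blowup through a lower bound for $\|\nabla u(t)\|_\infty$ that holds as long as the solution exists and diverges at a finite time. Inequality (3) is such a bound. In particular, the solution cannot be continued to time $T_*$ with bounded gradient, even as a weak solution. Neither proof addresses the separate question of whether higher derivatives can degenerate earlier.

### What is new

The contribution is the proof. We keep the dissipation of truncated mass from [SV, JZ], but truncate at the single moving level $\lambda t$. If $F$ is the mass above this level and $m$ is the measure of the set where $u>\lambda t$, then

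$$
-F'\ \ge\ \lambda m+\kappa F^2m^{-1-\beta}.
$$

When $m$ is large, the rising level removes mass quickly. When $m$ is small, the equation does. Eliminating $m$ takes one line, and the four ingredients listed above are no longer needed.

The argument also gives (3) directly, for Lipschitz solutions. The removal of symmetry is not new, and a lifespan bound of the same order as $T_*$ follows, for smooth solutions, from the decay estimates in [SV, JZ]. Replacing De Giorgi's iteration by a differential inequality has precedents in elliptic theory, for example [T].

Sections 2 and 3 contain the whole proof. An independent appendix gives a short proof of Dong's weighted inequality.

## 2. Three standard facts

**(a) The cone bound.** If $f\ge0$ is Lipschitz, integrable and nonzero, then $f(x)\ge\bigl(f(x_0)-\|\nabla f\|_\infty|x-x_0|\bigr)_+$. Integrating gives

$$
\int f\,dx\ \ge\ \frac{\omega}{d+1}\,\frac{f(x_0)^{d+1}}{\|\nabla f\|_\infty^{d}}. \tag{4}
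$$

Let $u$ be a Lipschitz solution. Each $u(t)$ tends to zero at infinity, and (4) applied to $|u(t)-u(s)|$ shows that $u\in C([0,T];C_0(\mathbb R^d))$. So the decay at infinity is uniform in $t$.

For $|z|\le1$, the integrand in (2) is $O(|z|^{2-d-\alpha})$. For $|z|>1$, the kernel is bounded and $u$ is integrable. Thus (2) converges absolutely, and $v$ is bounded and continuous. By (1), $u$ is then Lipschitz in $(t,x)$.

**(b) The value $M$ persists.** By Peano's theorem there is a curve with $X'=v(t,X)$ on $[0,T]$ and $u_0(X(0))=M$. Along it,

$$
u(t,X(t))=M. \tag{5}
$$

For $C^1$ solutions this is the chain rule. In general, apply the chain rule to a mollification $\eta_\varepsilon*u$ in the variable $p=(t,x)$, and note that

$$
(\partial_t+v\cdot\nabla)(\eta_\varepsilon*u)(p)=\int\eta_\varepsilon(p-p')\,\bigl(v(p)-v(p')\bigr)\cdot\nabla u(p')\,dp'\longrightarrow0
$$

locally uniformly in $(0,T)\times\mathbb R^d$.

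**(c) The weak form of $-\operatorname{div}v=\Lambda^\alpha u$.** At a fixed time, for every compactly supported Lipschitz function $w$,

$$
\int v\cdot\nabla w\,dx=\alpha b\iint\frac{(u(x)-u(y))(w(x)-w(y))}{|x-y|^{d+\alpha}}\,dx\,dy. \tag{6}
$$

To check this, set

$$
\begin{aligned}
D(z)&=\int\bigl(u(x+z)-u(x)\bigr)\bigl(w(x+z)-w(x)\bigr)\,dx\\
&=\int u(x)\bigl(2w(x)-w(x+z)-w(x-z)\bigr)\,dx.
\end{aligned}
$$

The first expression gives $|D(z)|\le C\min(|z|^2,1)$. The second gives $\nabla D(z)=\int(u(x+z)-u(x-z))\nabla w(x)\,dx$. By (2), Fubini's theorem and integration by parts along rays,

$$
\int v\cdot\nabla w\,dx=b\int\frac{z\cdot\nabla D(z)}{|z|^{d+\alpha}}\,dz=\alpha b\int\frac{D(z)}{|z|^{d+\alpha}}\,dz.
$$

The boundary terms vanish because $0<\alpha<2$. This proves (6).

## 3. Proof of Theorem 1

Let $\lambda=M/(2T_*)$ and $\tau=\min(T,T_*)$. For $0\le t\le\tau$ define

$$
w=(u-\lambda t)_+,\qquad F(t)=\int w\,dx,\qquad E(t)=\{x:w(t,x)>0\},\qquad m(t)=|E(t)|.
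$$

The sets $E(t)$ are bounded, locally uniformly for $t>0$. Hence $F$ is locally Lipschitz on $(0,\tau]$. It is continuous at $0$, with $F(0)=A$, because $u\in C([0,T];L^1)$.

By (5), $w(t,X(t))=M-\lambda t\ge M/2$. So (4) gives

$$
F(t)\ \ge\ \frac{\omega}{d+1}\,\frac{(M/2)^{d+1}}{\|\nabla u(t)\|_\infty^{d}}\ >\ 0. \tag{7}
$$

In particular, $0<m(t)<\infty$ for $0<t\le\tau$.

Since $w_t+v\cdot\nabla w=-\lambda\mathbf 1_{\{w>0\}}$ almost everywhere, (6) gives, for almost every $t$,

$$
-F'=\lambda m+\alpha b\iint\frac{(u(x)-u(y))(w(x)-w(y))}{|x-y|^{d+\alpha}}\,dx\,dy.
$$

The numerator is nonnegative, because $w$ is a nondecreasing function of $u$. For $x\in E$ and $y\notin E$, it is at least $w(x)^2$.

Choose $R$ with $\omega R^d=2m$. At least half of any ball of radius $R$ lies outside $E$. This gives the familiar bound (cf. [DPV, Lemma 6.1])

$$
\int_{E^c}\frac{dy}{|x-y|^{d+\alpha}}\ \ge\ \frac{m}{R^{d+\alpha}}=(\omega/2)^{1+\beta}m^{-\beta}.
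$$

Using this and the Cauchy–Schwarz inequality $F^2\le m\int w^2$, we obtain

$$
-F'\ \ge\ \lambda m+\kappa\,m^{-\beta}\int w^2\,dx\ \ge\ \lambda m+\kappa F^2m^{-1-\beta}.
$$

Thus $-F'$ is at least each of the two terms on the right, and therefore

$$
(-F')^{2+\beta}\ \ge\ (\lambda m)^{1+\beta}\cdot\kappa F^2m^{-1-\beta}=\kappa\lambda^{1+\beta}F^2.
$$

Since $1-\theta=2/(2+\beta)$, this says

$$
-(F^\theta)'\ \ge\ \theta\,\bigl(\kappa\lambda^{1+\beta}\bigr)^{1/(2+\beta)}=\frac{A^\theta}{T_*},
$$

where the equality follows from the definitions of $\lambda$ and $T_*$. Integrating,

$$
F(t)\le A\,(1-t/T_*)^{1/\theta}\qquad(0\le t\le\tau). \tag{8}
$$

By (7), $F(\tau)>0$. Hence $\tau<T_*$, that is, $T=\tau<T_*$. Combining (7) and (8) gives (3). ∎

## Appendix. The weighted inequality

Theorem 1 does not use [D, Theorem 1.2], but that inequality has independent interest. Its proof can also be shortened. We keep the Plancherel argument of [CCF, D] and use Pólya's criterion, as [LR1] did in a restricted range. Subharmonicity replaces the computation of Taylor coefficients.

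Put

$$
h_p(r)=\int_0^\pi\frac{\sin^d\vartheta\,d\vartheta}{(1+r^2-2r\cos\vartheta)^{p/2}},\qquad h=h_{d+\alpha}.
$$

Dong's kernel $g(r)$ is a positive multiple of $rh(r)$. This follows from its definition by one integration by parts if $d\ge2$, and by direct evaluation of $h$ if $d=1$. His inequality therefore takes the following form. We make explicit the convergence of the left side, which is left implicit in [D].

**Proposition 2.** *Let $|\delta|<\alpha$ and $\alpha+\delta<2$. Put $q=(\alpha+\delta)/2$, and let $f$ be Lipschitz on $[0,\infty)$. Whenever the left side converges absolutely,*

$$
\int_0^\infty\!\!\int_0^\infty\frac{f'(r)f'(\rho)\,h(r/\rho)}{r^{\delta}\rho^{\alpha}}\,d\rho\,dr\ \ge\ \frac{h(0)\,q^2}{d+q}\int_0^\infty\frac{(f(r)-f(0))^2}{r^{1+\alpha+\delta}}\,dr.
$$

*Proof.* Up to a factor depending only on $d$, $h_p(r)$ is the mean of $|x-e_1|^{-p}$ over the sphere $|x|=r$ in $\mathbb R^{d+2}$. In particular, $h$ is locally integrable, since $\alpha<2$.

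In $\mathbb R^{d+2}$ we have $\Delta|x|^{-p}=p(p-d)|x|^{-p-2}$. The divergence theorem gives

$$
rh_p'(r)=p(p-d)\,r^2\int_0^1\sigma^{d+1}h_{p+2}(r\sigma)\,d\sigma\qquad(0<r<1).
$$

So $h_p$ is increasing on $(0,1)$ for every $p>d$. The same formula then shows that $rh_p'(r)$ is increasing. Thus $s\mapsto h(e^{-s})-h(0)$ is nonnegative, decreasing and convex on $(0,\infty)$.

We may assume that $f'$ has bounded support. For the general case, apply the result to $f(\min(r,N))$ and let $N\to\infty$, using dominated convergence on the left and Fatou's lemma on the right.

Since $0<q<1$, the function $\psi(s)=e^{-qs}(f(e^s)-f(0))$ lies in $H^1(\mathbb R)$. Put $\varphi=\psi'+q\psi$. Substitute $r=e^s$ and $\rho=e^{s'}$, symmetrize, and use $h(1/r)=r^{d+\alpha}h(r)$. The left side of the inequality becomes

$$
I=\frac12\iint K(s-s')\varphi(s)\varphi(s')\,ds\,ds',\qquad
K(s)=\bigl(e^{-(\alpha-q)|s|}+e^{-(d+q)|s|}\bigr)h(e^{-|s|}).
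$$

Here $\alpha-q>0$. Sums and products of nonnegative decreasing convex functions have the same three properties. Hence $K(s)-h(0)e^{-(d+q)|s|}$ is even and integrable, and is decreasing and convex on $(0,\infty)$. Pólya's criterion states that such a function has a nonnegative Fourier transform. Therefore

$$
(q^2+\xi^2)\widehat K(\xi)\ \ge\ 2h(0)(d+q)\,\frac{q^2+\xi^2}{(d+q)^2+\xi^2}\ \ge\ \frac{2h(0)q^2}{d+q}.
$$

Since $|\widehat\varphi|^2=(q^2+\xi^2)|\widehat\psi|^2$, Plancherel's theorem gives $I\ge \frac{h(0)q^2}{d+q}\|\psi\|_2^2$. This is the claim. ∎
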